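\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\cube}{\{0,1\}^n}

\title{On the entropy of a noisy function, via Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $f$ be a nonnegative function on the boolean cube and let $T_\e$ be the noise operator. A theorem of Samorodnitsky bounds the entropy of $T_\e f$ in terms of the projections of $f$ on a random set of coordinates of density $(1-2\e)^2$, with a nonlinear correction for each single coordinate.

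\noindent We give a one-page proof of this theorem, correction terms included. The total correlation of a noisy function is convex in the squared correlation of the noise in each direction, and the theorem is Jensen's inequality for this separately convex function. The only other ingredient is the Taylor series of the binary entropy.

\noindent The argument also identifies the cases of equality, and leads to a self-contained proof of Samorodnitsky's strengthening of Mrs.\ Gerber's lemma.
\end{abstract}

\section{Introduction}

Courtade and Kumar \cite{CK} conjectured that no boolean function of a uniform binary vector carries more information about a noisy copy of the vector than a single coordinate does. Samorodnitsky \cite{Sam} established this for high noise, as an application of a general inequality for the entropy of a noisy function.

Several proofs of the full conjecture have now been announced (see, e.g., \cite{CGJ,KT,MB,KS}), and we do not revisit this application. Our subject is the inequality itself, the main theorem of \cite{Sam}. Together with its variants, it has also been used for hidden Markov processes \cite{Ord} and in list decoding \cite{Haz}.

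The proof in \cite{Sam} passes through the symmetrization of a linear program. Polyanskiy and Wu \cite{PW} replaced that step by a comparison of channels. We show that the whole theorem follows directly from one convexity property.

\subsection{Entropy, noise, and conditional expectations}

Expectations of functions on $\cube$ are with respect to the uniform measure, logarithms are binary, and $0\log 0=0$. The \emph{entropy} of $f\ge 0$ and the \emph{noise operator} are given by
\[
\Ent(f) ~=~ \E (f\log f)-\E f\cdot\log \E f,
\qquad
(T_\e f)(x) ~=~ \sum_{y}\e^{|x-y|}(1-\e)^{n-|x-y|}f(y),
\]
where $|x-y|$ is the Hamming distance. For $A\subseteq[n]$, the function $\E(f\mid A)$ is obtained from $f$ by averaging over the variables outside $A$, and $\Ent(f\mid A)$ denotes its entropy. Throughout, $\la=(1-2\e)^2$.

\subsection{Mrs.\ Gerber's function}

Let $H_2$ be the binary entropy function. For $|s|\le 1$, the function on two points with values $1\pm s$ has entropy
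\begin{equation}\label{series}
\psi(s) ~=~ \frac{(1+s)\log(1+s)+(1-s)\log(1-s)}{2} ~=~ 1-H_2\Big(\frac{1-s}{2}\Big) ~=~ \sum_{k\ge1}c_k s^{2k},
\end{equation}
where $c_k=1/\big(2k(2k-1)\ln 2\big)$. What matters for us is that the $c_k$ are positive.

Noise multiplies $s$ by $1-2\e$. Mrs.\ Gerber's function $\phi=\phi(\cdot,\e)$, introduced in \cite{WZ}, records the effect of this on the entropy:
\begin{equation}\label{phi}
\phi\big(\psi(s)\big) ~=~ \psi\big(\sqrt{\la}\,s\big).
\end{equation}
Explicitly, $\phi(x)=1-H_2\big(\e+(1-2\e)H_2^{-1}(1-x)\big)$ for $0\le x\le 1$.

\subsection{Main results}

In all the statements below, $f$ is a nonnegative function on $\cube$ with $\E f=1$, the noise parameter satisfies $0\le\e\le1$, and $T\subseteq[n]$ is a random set containing each index independently with probability $\la$. Our main contribution is a new proof of the following result.

\begin{theorem}[{\cite[Theorem 1.7]{Sam}}]\label{thm:main}
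\[
\Ent(T_\e f) ~\le~ \E_T\Big(\Ent(f\mid T)-\sum_{i\in T}\Ent(f\mid\{i\})\Big)+\sum_{i=1}^n\phi\big(\Ent(f\mid\{i\})\big).
\]
\end{theorem}

Comparing the series in (\ref{series}) term by term shows $\psi(\sqrt\la\,s)\le\la\psi(s)$, that is, $\phi(x)\le\la x$. This yields the weaker form in which the theorem is usually quoted.

\begin{corollary}[{\cite[Corollary 1.9]{Sam}}]\label{cor:weak}
$\Ent(T_\e f)\le\E_T\Ent(f\mid T)$.
\end{corollary}

The extremal functions can be read off from our proof.

\begin{proposition}\label{pro:equality}
Let $0<\la<1$. Equality holds in Theorem~\ref{thm:main} if and only if $f/2^n$ is a product distribution.
\end{proposition}

For completeness, we also prove the companion inequality, which strengthens Mrs.\ Gerber's lemma.

\begin{theorem}[{\cite[Theorem 1.12]{Sam}}]\label{thm:MGL}
If $\la>0$, then
\[
\Ent(T_\e f) ~\le~ n\cdot\phi\left(\frac{\E_T\Ent(f\mid T)}{\la n}\right).
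\]
\end{theorem}

\subsection{More on Theorem~\ref{thm:main}}

This subsection compares our argument with the earlier ones. The proofs do not depend on it.

Let $X$ have distribution $f/2^n$, and let $Y$ be obtained by flipping each bit of $X$ independently with probability $\e$. The shortest earlier route to Theorem~\ref{thm:main} that we know of combines \cite{Sam} with \cite{PW}, and has four steps.
\begin{enumerate}
\item The chain rule and the concavity of $\phi$ (a theorem of \cite{WZ}) bound $\Ent(T_\e f)$ by
\[
\sum_{m=1}^n\phi\Big(\Ent(f\mid\{m\})+I\big(X_m;Y_{[m-1]}\big)\Big).
\]
\item Subadditivity and linearization of $\phi$ move the mutual information outside $\phi$.
\item One shows that $I(X_m;Y_{[m-1]})\le\E_T I(X_m;X_{T\cap[m-1]})$. In \cite{Sam} this is the role of the linear program. In \cite[Theorem 20]{PW} it is deduced from the strong data processing inequality of Ahlswede and G\'acs \cite{AG} and the tensorization of the ``less noisy'' order on channels.
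\item A second use of the chain rule reassembles the terms.
\end{enumerate}
For Theorem~\ref{thm:MGL}, the corresponding argument is described in \cite[Remark 5]{PW} and \cite[Proposition 1]{Ord}. According to \cite[Remark 1.8]{Sam}, Ordentlich derived Theorem~\ref{thm:main} from \cite{PW} as well. We have not seen that derivation in print.

\subsubsection{Our simplification}

We do not split the entropy into $n$ terms. Consider instead Watanabe's \emph{total correlation} \cite{Wat},
\[
C(X) ~=~ \sum_{i=1}^nH(X_i)-H(X) ~=~ \Ent(f)-\sum_{i=1}^n\Ent(f\mid\{i\}).
\]
Since $\phi(\Ent(f\mid\{i\}))=\Ent(T_\e f\mid\{i\})$, Theorem~\ref{thm:main} says precisely that
\[
C(Y) ~\le~ \E_T\, C(X_T).
\]
Now give each direction its own noise $\e_i$, and view $C(Y)$ as a function of the parameters $t_i=(1-2\e_i)^2$. The left side above is its value at the point $(\la,\ldots,\la)$. The right side is its expected value at a random vertex of $[0,1]^n$ whose mean is that point. So it suffices to check convexity in each $t_i$, and this is visible from (\ref{series}).

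Thus steps 1, 2, and 4 disappear, and no property of $\phi$ is used beyond its definition. The two results behind step 3 are replaced by a single formula, (\ref{key}) below, and Jensen's inequality.

\subsubsection{Related work}

Several of our ingredients have been used before. Trading noise for erasure one coordinate at a time is the mechanism of \cite{PW}, and goes back to Evans and Schulman \cite{ES}. Abawonse, H\k{a}z{\l}a, and O'Donnell \cite{AHO} view $\E(f\mid T)$ as the image of $f$ under noise with random $0/1$ correlations, in order to tensorize the $\ell_q$ inequalities of \cite{Sam19}. (The inequalities of \cite{Sam19} recover Corollary~\ref{cor:weak} as $q\to1$.) The squared correlation is known to govern the less noisy comparison of symmetric binary-input channels; see Roozbehani and Polyanskiy \cite{RP} and Gu \cite[Lemma 6]{Gu}. The latter statement is a close relative of our Lemma~\ref{lem:convex}. Finally, the expansion (\ref{series}) is standard, and appears in \cite{Sam,Ord} for other purposes.

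What appears to be new is the observation that the total correlation itself is separately convex, and that this is all Theorem~\ref{thm:main} requires.

\subsubsection*{Organization of the paper}

Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:rest} deals with Proposition~\ref{pro:equality} and Theorem~\ref{thm:MGL}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Replacing $\e$ by $1-\e$ permutes the values of $T_\e f$ and changes neither $\la$ nor $\phi$. We therefore assume from now on that $\e\le1/2$.

\subsubsection*{Notation}

Let $W_i(x)=(-1)^{x_i}$, and let $f=\sum_S\widehat f(S)\prod_{i\in S}W_i$ be the Walsh--Fourier expansion of $f$. For $t\in[0,1]^n$ put
\[
f_t ~=~ \sum_{S\subseteq[n]}\widehat f(S)\prod_{i\in S}\big(\sqrt{t_i}\,W_i\big),
\qquad
F(t) ~=~ \Ent(f_t)-\sum_{i=1}^n\psi\Big(\sqrt{t_i}\,\widehat f(\{i\})\Big).
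\]
The function $f_t$ results from applying noise $(1-\sqrt{t_i})/2$ to $f$ in each direction $i$, so it is nonnegative and has expectation $1$. In particular, $f_{(\la,\ldots,\la)}=T_\e f$, and $f_\xi=\E(f\mid T)$ if $\xi$ is the indicator vector of $T$.

\begin{lemma}\label{lem:convex}
The function $F$ is convex in each of its variables separately.
\end{lemma}

\begin{proof}[Proof of the theorem]
The coordinates of $\xi$ are independent and have mean $\la$. Applying Jensen's inequality to one variable after another,
\begin{equation}\label{jensen}
F(\la,\ldots,\la) ~\le~ \E F(\xi_1,\la,\ldots,\la) ~\le~ \cdots ~\le~ \E F(\xi_1,\ldots,\xi_n).
\end{equation}
Since $\E(f\mid\{i\})=1+\widehat f(\{i\})W_i$, we have $\Ent(f\mid\{i\})=\psi\big(\widehat f(\{i\})\big)$. By (\ref{phi}), the inequality between the two ends of (\ref{jensen}) reads
\[
\Ent(T_\e f)-\sum_{i=1}^n\phi\big(\Ent(f\mid\{i\})\big) ~\le~ \E_T\Big(\Ent(f\mid T)-\sum_{i\in T}\Ent(f\mid\{i\})\Big),
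\]
as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Fix all the variables except $t_i$. At $t_i=1$, write the nonnegative function $f_t$ as $a\,(1+uW_i)$, where the functions $a\ge0$ and $u\in[-1,1]$ do not depend on $x_i$. (Take $u=0$ where $a=0$.) Comparing Fourier coefficients gives $\E a=1$ and $\E(au)=\widehat f(\{i\})$, and shows that for every $t_i$,
\[
f_t ~=~ a\,\big(1+\sqrt{t_i}\,uW_i\big).
\]
On an edge in direction $i$ this function takes the values $a(1\pm\sqrt{t_i}\,u)$. The average of $z\log z$ over these two values is $a\log a+a\,\psi(\sqrt{t_i}\,u)$. Hence
\begin{equation}\label{edge}
\Ent\Big(a\,\big(1+\sqrt{t_i}\,uW_i\big)\Big) ~=~ \Ent(a)+\E\Big(a\,\psi\big(\sqrt{t_i}\,u\big)\Big).
\end{equation}
Substitute this in the definition of $F$ and expand $\psi$ by (\ref{series}). With a constant $K$ that does not depend on $t_i$,
\begin{equation}\label{key}
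F(t) ~=~ K+\sum_{k\ge1}c_k\Big(\E\big(au^{2k}\big)-\big(\E(au)\big)^{2k}\Big)\,t_i^k .
\end{equation}
Since $a$ is a probability density and $z\mapsto z^{2k}$ is convex, every coefficient in this sum is nonnegative. So $F$ is convex in $t_i$ on $[0,1]$.
\end{proof}

\begin{remark}
The sum in (\ref{key}) is the mutual information between the $i$th noisy bit and the remaining ones. Its value at $t_i=\la$ is at most $\la$ times its value at $t_i=1$, which is the inequality of \cite{AG} for the binary symmetric channel. The argument thus reproves that inequality along the way.
\end{remark}

\section{Remaining proofs}\label{sec:rest}

\subsection{Proof of Proposition~\ref{pro:equality}}

If $f/2^n$ is a product distribution, then $f_t=\prod_i\big(1+\sqrt{t_i}\,\widehat f(\{i\})W_i\big)$. Hence $F$ vanishes identically, and equality holds.

Conversely, suppose equality holds, and fix $i$. Run (\ref{jensen}) in an order in which $i$ comes last. The last step must be an equality. With positive probability $\xi_j=1$ for all $j\ne i$, so Jensen's inequality in $t_i$ is tight when all the other variables equal $1$. In that case $f=a(1+uW_i)$, and by (\ref{key}) tightness means
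\[
\sum_{k\ge2}c_k\Big(\E\big(au^{2k}\big)-\big(\E(au)\big)^{2k}\Big)\big(\la-\la^k\big) ~=~ 0 .
\]
All the terms are nonnegative and $\la>\la^2$, so $\E(au^4)=(\E(au))^4$. By strict convexity of $z^4$, the function $u$ is constant on the support of $a$. That is, under $f/2^n$ the $i$th bit is independent of the vector of the other bits. As $i$ was arbitrary, $f/2^n$ is a product distribution. \qed

\subsection{Proof of Theorem~\ref{thm:MGL}}

Here we keep the chain rule argument of \cite{Sam,PW,Ord}, and use separate convexity in place of the comparison of channels. We need one classical fact, which also follows quickly from (\ref{series}).

\begin{lemma}[\cite{WZ}]\label{lem:phi}
For $0<\la\le1$, the function $\phi$ is increasing and concave on $[0,1]$.
\end{lemma}

\begin{proof}
The function $P(s)=\sum_k c_ks^k$ is an increasing homeomorphism of $[0,1]$, and $\phi(P(s))=P(\la s)$. So $\phi$ is continuous, and $\phi'(P(s))=\la P'(\la s)/P'(s)>0$ for $0<s<1$. Since $P'$ has positive coefficients, $L(y)=\ln P'(e^y)$ is convex for $y<0$, by H\"older's inequality. As $\ln\la\le0$, the difference $L(y+\ln\la)-L(y)$ is nonincreasing in $y$. Hence $\phi'$ is nonincreasing.
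\end{proof}

Fix $m\in[n]$. For $t\in[0,1]^{m-1}$, let $h_t=f_{(t,1,0,\ldots,0)}$, a function of $x_1,\ldots,x_m$. Write it as $h_t=p_t(1+v_tW_m)$, where $p_t=\E(h_t\mid[m-1])$ and $v_t\in[-1,1]$ do not depend on $x_m$. By the identity (\ref{edge}) in direction $m$,
\[
G(t) ~:=~ \Ent(h_t)-\Ent(p_t) ~=~ \E\big(p_t\,\psi(v_t)\big) ~\in~[0,1].
\]

We claim that $G$ is separately convex. Fix $i<m$ and all the variables except $t_i$, and write $h_t=a(1+\sqrt{t_i}\,uW_i)$ as in Section~\ref{sec:main}. Averaging over $x_m$ gives $p_t=b(1+\sqrt{t_i}\,wW_i)$, where $b=\E_{x_m}a$ and $bw=\E_{x_m}(au)$, with $w=0$ where $b=0$. Where $b>0$, the value of $w$ is a weighted average of two values of $u$. Therefore $|w|\le1$ and $bw^{2k}\le\E_{x_m}(au^{2k})$. By (\ref{edge}),
\[
G(t) ~=~ \Ent(a)-\Ent(b)+\sum_{k\ge1}c_k\Big(\E\big(au^{2k}\big)-\E\big(bw^{2k}\big)\Big)\,t_i^k ,
\]
and the coefficients in the sum are nonnegative. This proves the claim.

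Let $S_j=T\cap[j]$. Arguing as in (\ref{jensen}),
\[
G(\la,\ldots,\la) ~\le~ d_m ~:=~ \E_T\Big(\Ent\big(f\mid S_{m-1}\cup\{m\}\big)-\Ent\big(f\mid S_{m-1}\big)\Big),
\]
and $d_m\in[0,1]$, being an average of values of $G$.

Let $p,v$ stand for $p_t,v_t$ at $t=(\la,\ldots,\la)$. Then $\E(T_\e f\mid[m-1])=p$ and $\E(T_\e f\mid[m])=p(1+\sqrt\la\,vW_m)$. By (\ref{edge}), (\ref{phi}), and Lemma~\ref{lem:phi},
\[
\Ent(T_\e f\mid[m])-\Ent(T_\e f\mid[m-1]) ~=~ \E\Big(p\,\phi\big(\psi(v)\big)\Big) ~\le~ \phi\big(G(\la,\ldots,\la)\big) ~\le~ \phi(d_m).
\]
Summing over $m$ and using concavity once more,
\[
\Ent(T_\e f) ~\le~ n\cdot\phi\Big(\frac1n\sum_{m=1}^n d_m\Big).
\]
Finally, the event $m\in T$ has probability $\la$ and is independent of $S_{m-1}$. Hence $\la d_m=\E_T\big(\Ent(f\mid S_m)-\Ent(f\mid S_{m-1})\big)$, and the sum telescopes to $\la\sum_m d_m=\E_T\Ent(f\mid T)$. \qed

\end{document}
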